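# A short proof of the critical one-component regularity criteria for the Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Xiong and Zhao recently proved that a strong solution of the three-dimensional Navier–Stokes equations cannot blow up at time $T$ if one velocity component lies in $L^2(0,T;\dot B^{3/2}_{2,\infty})$. Their proof rests on the paraproduct estimates of Han, Lei, Li and Zhao. We give a self-contained proof that uses only the Hölder, Sobolev and trace inequalities, with no paraproduct, commutator or pressure estimate. One further section treats $L^p(0,T;\dot B^{1/2+2/p}_{2,\infty})$ for all $2<p<\infty$ and all $\dot H^{1/2}$ data. This contains their second theorem and proves the extension they left open.

## 1. Introduction

Consider the Navier–Stokes equations on $\mathbb R^3$,
$$
\partial_tu+u\cdot\nabla u-\Delta u+\nabla\pi=0,\qquad \operatorname{div}u=0 .
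$$
A *Fujita–Kato solution* on $[0,T)$ is a mild solution in $C([0,T);\dot H^{1/2})\cap L^2_{\rm loc}([0,T);\dot H^{3/2})$. Every strong solution with $H^1$ data is one.

**Theorem.** *Let $u$ be a Fujita–Kato solution on $[0,T)$ with $T<\infty$. Let $e$ be a unit vector and $2\le p<\infty$. If*
$$
\int_0^T\|u(t)\cdot e\|_{\dot B^{1/2+2/p}_{2,\infty}}^p\,dt<\infty ,
$$
*then $u$ extends beyond $T$. If $u(0)\in H^1$, it extends as a strong $H^1$ solution.*

Since $\dot B^{b}_{2,r}\subset\dot B^b_{2,\infty}$ for all $r$, and $\dot H^b=\dot B^b_{2,2}$, the same holds with any summation index and with Sobolev norms.

### Previous results

The criterion $u\cdot e\in L^p(0,T;\dot H^{1/2+2/p})$ is due to Chemin and Zhang [3] for $4<p<6$, to Chemin, Zhang and Zhang [4] for $4<p<\infty$, and to Han, Lei, Li and Zhao [7] for $2\le p<\infty$. Luo, Yin and Zheng [9] replaced the Sobolev space by $\dot B^{1/2+2/p}_{2,\infty}$ for $p>2$. All these results assume that the initial vorticity lies in some $L^{q_0}$ with $q_0<2$. Liu and Zhang [8] proved the $L^2\dot H^{3/2}$ criterion for strong solutions, allowing $e$ to depend on time.

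Guo, Xiong and Zhao [6] proved two theorems:

- the case $p=2$ of the Theorem for $H^1$ data [6, Theorem 1.1];
- the Sobolev criterion for $2<p<\infty$ and $\dot H^{1/2}$ data, with no vorticity assumption [6, Theorem 1.2].

The Besov version of the second result is left open in [6, Remark 1.3]. Both proofs import their principal estimates from [7]. They also use a perturbed Navier–Stokes system, multiplier bounds in negative anisotropic spaces, an anisotropic enstrophy estimate and a terminal-trace lemma.

### What is new

The Theorem contains both results of [6] and the open extension. The main contribution is the proof, which quotes no estimate from the one-component literature. It has three new steps.

1. **A direct bound on the nonlinearity.** The hard step in [7] is an energy estimate for $\nabla u_3$, coupled to an $L^q$ vorticity norm with $q$ near $2$. We write that energy as the energy of a divergence-free part of $u$, so the pressure drops out. We then take $q=5/3$. With this exponent, the step reduces for $p=2$ to one application of Hölder's inequality to $u\cdot\nabla u$, namely (12).
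2. **No perturbed system.** Rough data are handled by moving a heat flow from one unknown to the other. This costs a single term.
3. **A pointwise symbol bound.** For $p>2$, the elementary inequality (15) replaces the Bony decompositions. It treats all $p$ at once.

Sections 2 and 3 form the complete proof for $p=2$. Section 4 is needed only for $p>2$.

### What is borrowed

Coupling the vertical vorticity with $u_3$, and placing the hypothesis on the test function, are ideas of [3]. Our norms are essentially those of [7]. From [6] we take the subtraction of a heat flow, the use of the trace inequality for vortex stretching, and the final logarithmic interpolation, which is of Brezis–Gallouet type [2]. Section 4 uses the Hölder continuity of the $L^q$ test function, as in [3, 4].

Apart from textbook inequalities, we use only the following standard local theory (see [5] and [1, Chapter 5]). A Fujita–Kato solution lies in $C^1((0,T);\dot H^b)$ for every $b\ge1/2$. It extends beyond $T$ if $\|\nabla u(t)\|_{L^2}$ stays bounded as $t\uparrow T$. For $H^1$ data the $L^2$ norm is nonincreasing, so the same bound gives an extension as a strong solution.

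## 2. The energy inequality

After a rotation and a shift of time, we may assume that $e=e_3$ and that $u\in C^1([0,T);\dot H^b)$ for all $b\geq1/2$. Write
$$
u=(u_h,w),\qquad \Omega=\operatorname{curl}u,\qquad \omega=\Omega_3,\qquad B(t)=\|w(t)\|_{\dot B^{1/2+2/p}_{2,\infty}} .
$$
Recall that $\|f\|_{\dot B^b_{2,\infty}}\simeq\sup_{R>0}R^b\|\hat f\|_{L^2(R<|\xi|\le 2R)}$. Constants may depend on $p$ and $u(0)$, but never on $t$.

### Two embeddings

Write $x=(x_h,z)$ and $\xi=(\xi_h,\xi_3)$, and let $\Lambda$ be the Fourier multiplier $|\xi_h|$. Set
$$
\|f\|_{a,b}=\big\||\xi_h|^a|\xi|^b\hat f\big\|_{L^2}.
$$
Thus $\|f\|_{0,b}=\|f\|_{\dot H^b}$. We use without comment that $\|f\|_{a+c,b-c}\le\|f\|_{a,b}$ for $c\ge0$.

Let $L^r_zL^\ell_h=L^r(\mathbb R_z;L^\ell(\mathbb R^2))$. Then
$$
\|f\|_{L^r_zL^\ell_h}\lesssim\|f\|_{1-2/\ell,\;1/2-1/r}\qquad(2\le r,\ell<\infty),\tag{1}
$$
$$
\|\Lambda^af\|_{L^\infty_zL^2_h}\lesssim\|f\|_{\dot H^{a+1/2}}\qquad(a>0).\tag{2}
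$$
For (1), apply the Sobolev inequality in $x_h$, then Minkowski's inequality, then the Sobolev inequality in $z$. Inequality (2) is the trace theorem. It follows from Cauchy–Schwarz in $\xi_3$, because $\int|\xi_h|^{2a}|\xi|^{-2a-1}d\xi_3$ is a finite constant.

### The unknowns

Fix $0<\alpha\le1/10$, to be chosen later, and put
$$
\frac1q=\frac12+\alpha,\qquad \frac1{q'}=\frac12-\alpha,\qquad s=1-3\alpha .
$$
For $\xi_h\ne0$, the plane $\xi^\perp$ has the classical toroidal–poloidal orthonormal basis
$$
\tau=\frac{(-\xi_2,\xi_1,0)}{|\xi_h|},\qquad n=\frac{(-\xi_3\xi_h,\,|\xi_h|^2)}{|\xi|\,|\xi_h|}.
$$
Let $P$ and $Q$ be the Fourier multipliers that project onto $\tau$ and $n$. Then $u=Pu+Qu$, and $Q$ annihilates gradients. Since $\tau_3=0$, we have $\hat w=(\hat u\cdot n)n_3$, and hence
$$
|\xi|\,|\hat w|=|\xi_h|\,|\widehat{Qu}| .\tag{3}
$$

Let $U=e^{t\Delta}u(0)$ and $\bar\omega=e^{t\Delta}\omega(0)$. Split the velocity as
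$$
u=v+m,\qquad v=P(u-U),\qquad m=Qu+PU .
$$
The field $v$ is horizontal and divergence free, and its vertical vorticity is $\zeta=\omega-\bar\omega$. In particular $|\xi_h||\hat v|=|\hat\zeta|$. Our unknowns are $\zeta$ and $m$. They satisfy
$$
\partial_t\zeta+u\cdot\nabla\zeta-\Delta\zeta=\Omega\cdot\nabla w-u\cdot\nabla\bar\omega,
\qquad
\partial_tm-\Delta m=-Q(u\cdot\nabla u).\tag{4}
$$
Define
$$
E=3+\|\zeta\|_{L^q}^2+\|m\|_{s,0}^2,\qquad D=E+\|\nabla\zeta\|_{L^q}^2+\|m\|_{s,1}^2 .
$$

These quantities are finite, and $E$ is $C^1$ on $[0,T)$. For $m$ this holds because $s\ge1/2$. For $\zeta$, note that $\zeta(0)=0$ and
$$
(\partial_t-\Delta)\zeta=\Omega\cdot\nabla w-u\cdot\nabla\omega .
$$
The right side lies in $C([0,T);W^{2,q})$, because $\nabla^ku$ is continuous in $L^{1/\alpha}$ for $k\ge0$ and in $L^2$ for $k\geq1$. Duhamel's formula gives $\zeta\in C([0,T);W^{2,q})\cap C^1([0,T);L^q)$.

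**Lemma 1.** *For $0\le\theta\le1$,*
$$
\|w\|_{\dot H^s}\le E^{1/2},\qquad \|w\|_{\dot H^{s+1}}\le D^{1/2},\tag{5}
$$
$$
\|\nabla v\|_{L^q_zL_h^{1/\alpha}}+\|\nabla m\|_{L^2_zL_h^{2/(3\alpha)}}\lesssim D^{1/2},\tag{6}
$$
$$
\|u\|_{1-2\alpha,\;\theta-\alpha}\lesssim E^{(1-\theta)/2}D^{\theta/2},\qquad\|u\|_{L^{1/\alpha}}\lesssim(ED)^{1/4}.\tag{7}
$$

*Proof.* By (3) and $Qu=Qm$, we have $|\xi|^s|\hat w|\le|\xi|^{s-1}|\xi_h||\hat m|\le|\xi_h|^s|\hat m|$. This gives (5).

The bound for $m$ in (6) is (1). For $v$, the planar Sobolev inequality and its dual give, on almost every horizontal plane,
$$
\|\partial_kv\|_{L^{1/\alpha}(\mathbb R^2)}\lesssim\|\partial_kv\|_{\dot H^{1-2\alpha}(\mathbb R^2)}=\|\partial_k\zeta\|_{\dot H^{-2\alpha}(\mathbb R^2)}\lesssim\|\partial_k\zeta\|_{L^q(\mathbb R^2)}
$$
for $k=1,2,3$. Now take the $L^q$ norm in $z$.

The dual of (1) with $r=\ell=q'$ is $\|f\|_{-2\alpha,-\alpha}\lesssim\|f\|_{L^q}$. So for $k=0,1$,
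$$
\|v\|_{1-2\alpha,k-\alpha}\lesssim\|\nabla^k\zeta\|_{L^q},\qquad \|m\|_{1-2\alpha,k-\alpha}\le\|m\|_{s,k}.
$$
This is the first bound in (7) for $\theta=0,1$, and Hölder's inequality in $\xi$ gives the other values. The second bound follows from the case $\theta=1/2$ and (1). ∎

The test functions for (4) and the two main terms are
$$
g=\|\zeta\|_{L^q}^{2-q}|\zeta|^{q-1}\operatorname{sgn}\zeta,\qquad \Psi=\Lambda^{2s}Qu,
$$
$$
I=\int(\Omega\cdot\nabla w)\,g\,dx,\qquad J=\int(u\cdot\nabla u)\cdot\Psi\,dx .
$$
Note that $\|g\|_{L^{q'}}=\|\zeta\|_{L^q}\le E^{1/2}$.

**Lemma 2.** *On $[0,T)$,*
$$
E'+D\le 2|I|+2|J|+C\sqrt{ED}.\tag{8}
$$

*Proof.* Testing the equation for $m$ with $\Lambda^{2s}m$ gives
$$
\tfrac12\tfrac d{dt}\|m\|_{s,0}^2+\|m\|_{s,1}^2=-J .
$$
Next test the equation for $\zeta$ with $g$. The time derivative gives $\frac12\frac d{dt}\|\zeta\|_{L^q}^2$. The transport term vanishes, because $|\zeta|^q\in W^{1,1}$ and $u$ is bounded and divergence free. The diffusion term satisfies
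$$
-\int g\,\Delta\zeta\ \ge\ (q-1)\|\zeta\|_{L^q}^{2-q}\int_{\zeta\neq0}|\zeta|^{q-2}|\nabla\zeta|^2\ \ge\ (q-1)\|\nabla\zeta\|_{L^q}^2 .
$$
For the first inequality, integrate by parts against $\zeta(\zeta^2+\varepsilon)^{q/2-1}$, whose derivative in $\zeta$ is at least $(q-1)(\zeta^2+\varepsilon)^{q/2-1}$, and let $\varepsilon\downarrow0$. The second is Hölder's inequality. Finally, by (7) and $E\le D$,
$$
\Big|\int(u\cdot\nabla\bar\omega)g\Big|\le\|u\|_{L^{1/\alpha}}\|\nabla\omega(0)\|_{L^2}E^{1/2}\lesssim\sqrt{ED}.
$$
Add the two estimates, and use $2(q-1)\ge1$ and $E\le\sqrt{ED}$. ∎

**Lemma 3.** *The conclusion of the Theorem holds if*
$$
\sup_{t<T}E(t)+\int_0^TD\,dt<\infty.\tag{9}
$$

*Proof.* By (7), $u\in L^4(0,T;L^{1/\alpha})$, and the usual Ladyzhenskaya–Prodi–Serrin argument applies. Testing the Navier–Stokes equations with $-\Delta u$ gives
$$
\tfrac12\tfrac d{dt}\|\nabla u\|_{L^2}^2+\|\Delta u\|_{L^2}^2\le C\|u\|_{L^{1/\alpha}}\|\nabla u\|_{L^2}^{s}\|\Delta u\|_{L^2}^{2-s}.
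$$
Hence $\frac d{dt}\|\nabla u\|_{L^2}^2\le C\|u\|_{L^{1/\alpha}}^{2/s}\|\nabla u\|_{L^2}^2$. Since $2/s\le4$, Gronwall's lemma bounds $\|\nabla u\|_{L^2}$ on $[0,T)$. ∎

## 3. The endpoint $p=2$

**The term $I$.** This estimate holds for every $\alpha\in(0,1/10]$. Since $\operatorname{curl}v=(-\partial_3v_2,\partial_3v_1,\zeta)$, any scalar $f$ satisfies
$$
|\Omega\cdot\nabla f|\lesssim|\nabla v||\nabla_hf|+|\zeta||\nabla f|+|\nabla m||\nabla f| .
$$
By Hölder's inequality,
$$
\begin{aligned}
\|\Omega\cdot\nabla f\|_{L^q}\lesssim{}&\|\nabla v\|_{L^q_zL^{1/\alpha}_h}\|\nabla_hf\|_{L^\infty_zL^2_h}+\|\zeta\|_{L^{3q/(3-q)}}\|\nabla f\|_{L^3}\\
&+\|\nabla m\|_{L^2_zL_h^{2/(3\alpha)}}\|\nabla f\|_{L_z^{1/\alpha}L_h^{2/(1-\alpha)}} .
\end{aligned}
$$
In each product, the first factor is $\lesssim D^{1/2}$ by (6) or Sobolev's inequality. The second is $\lesssim\|f\|_{\dot H^{3/2}}$ by (2) or (1). Therefore
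$$
\|\Omega\cdot\nabla f\|_{L^q}\lesssim D^{1/2}\|f\|_{\dot H^{3/2}},\tag{10}
$$
and in particular $|I|\lesssim\|w\|_{\dot H^{3/2}}\sqrt{ED}$.

**The term $J$.** For the rest of this section take
$$
\alpha=\tfrac1{10},\qquad q=\tfrac53,\qquad s=\tfrac7{10}.
$$
By (3), $|\hat\Psi|=|\xi_h|^{2/5}|\xi||\hat w|$. So (1) gives
$$
\|\Psi\|_{L^{5/2}_zL^2_h}\lesssim\|\Psi\|_{\dot H^{1/10}}\le\|w\|_{\dot H^{3/2}}.\tag{11}
$$
We bound $u\cdot\nabla u=u_h\cdot\nabla_hu+w\,\partial_3v+w\,\partial_3m$ in the dual norm by Hölder's inequality:
$$
\begin{aligned}
\|u\cdot\nabla u\|_{L^{5/3}_zL^2_h}\le{}&\|u\|_{L^{10}}\|\nabla_hu\|_{L^2_zL^{5/2}_h}+\|w\|_{L^\infty_zL^{5/2}_h}\|\nabla v\|_{L^{5/3}_zL^{10}_h}\\
&+\|w\|_{L^{10}_zL^{20/7}_h}\|\nabla m\|_{L^2_zL^{20/3}_h}.
\end{aligned}\tag{12}
$$
The six factors are controlled as follows.

- Both factors of the first product are $\lesssim\|u\|_{4/5,\,2/5}\lesssim(ED)^{1/4}$, by (1) and (7).
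- Both norms of $w$ are $\lesssim\|w\|_{\dot H^{7/10}}\le E^{1/2}$. For the first, use $\dot H^{1/5}(\mathbb R^2)\subset L^{5/2}(\mathbb R^2)$ and (2). For the second, use (1).
- The norms of $\nabla v$ and $\nabla m$ are $\lesssim D^{1/2}$, by (6).

Hence $|J|\lesssim\|w\|_{\dot H^{3/2}}\sqrt{ED}$.

**Conclusion.** By (8) and Young's inequality, there is a constant $C_0\ge1$ such that
$$
E'+\tfrac12D\le C_0\big(1+\|w\|_{\dot H^{3/2}}^2\big)E .
$$
Let $M\ge2$, and split the frequencies at $|\xi|=1/M$ and $|\xi|=M$. Use (5) on the two outer regions and the Besov norm on the $O(\log M)$ dyadic shells between them. This gives
$$
\|w\|_{\dot H^{3/2}}^2\le M^{-8/5}E+CB^2\log M+M^{-2/5}D\le CB^2\log M+2M^{-2/5}D .
$$
At each time choose $M=(8C_0E)^{5/2}$. Since $E\ge3$, we obtain
$$
E'+\tfrac14D\le C(1+B^2)\,E\log E .
$$
By hypothesis $B^2\in L^1(0,T)$. Gronwall's lemma applied to $\log E$ bounds $E$, and one more integration bounds $\int_0^TD\,dt$. This is (9), so the Theorem is proved for $p=2$. ∎

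## 4. The range $2<p<\infty$

Take $\alpha=1/(6p)<1/12$ and put $\gamma=q-1$. Since $1-\gamma=4\alpha/(1+2\alpha)$, we have
$$
2\alpha<1-\gamma<2/p .
$$
Fix a time and let $N=(D/E)^{1/2}$. Write $w=\sum_{j\ge0}w_j$, where $\hat w_0$ is the restriction of $\hat w$ to $|\xi|\le N$, and $\hat w_j$ for $j\geq1$ is its restriction to $2^{j-1}N<|\xi|\le2^jN$. Put
$$
A_j=2^{-\gamma j}\|w_j\|_{\dot H^{3/2}},\qquad A=\sum_{j\ge0}A_j .
$$
Since $p>2$, we have $\|w_j\|_{\dot H^{3/2}}\lesssim B\,(2^jN)^{1-2/p}$ for all $j\ge0$. Since $\gamma>1-2/p$, it follows that $A\lesssim BN^{1-2/p}$. We will show that
$$
|I|+|J|\lesssim A\sqrt{ED}.\tag{13}
$$

This suffices. Indeed $A\sqrt{ED}\lesssim BE^{1/p}D^{1-1/p}$, so (8) and Young's inequality give
$$
E'+\tfrac12D\le C(1+B^p)E .
$$
Gronwall's lemma then gives (9).

### The term $I$

By (10), $I=\sum_j I_j$ with $I_j=\int(\Omega\cdot\nabla w_j)g$, and $|I_0|\lesssim A_0\sqrt{ED}$.

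Let $j\ge1$, and let $g_\varepsilon$ be a standard mollification of $g$ at scale $\varepsilon=(2^jN)^{-1}$. The function $y\mapsto|y|^\gamma\operatorname{sgn}y$ is $\gamma$-Hölder, and $\gamma q'=q$. Hence
$$
\begin{aligned}
\|g-g_\varepsilon\|_{L^{q'}}+\varepsilon\|\nabla g_\varepsilon\|_{L^{q'}}
&\lesssim\sup_{|y|\le\varepsilon}\|g(\cdot+y)-g\|_{L^{q'}}\\
&\lesssim\|\zeta\|_{L^q}^{1-\gamma}\big(\varepsilon\|\nabla\zeta\|_{L^q}\big)^\gamma\le2^{-\gamma j}E^{1/2}.
\end{aligned}
$$
We have $|\Omega|\lesssim|\nabla v|+|\nabla m|$. So the Hölder exponents used for (10) also give
$$
\|w_j\Omega\|_{L^q}\lesssim D^{1/2}\big(\|w_j\|_{L^\infty_zL^2_h}+\|w_j\|_{\dot H^{1/2}}\big)\lesssim\varepsilon D^{1/2}\|w_j\|_{\dot H^{3/2}}.
$$
The last step uses $\|w_j\|_{L^\infty_zL^2_h}\lesssim\varepsilon^{-1/2}\|w_j\|_{L^2}$, which is Cauchy–Schwarz in $\xi_3$. Since $\operatorname{div}\Omega=0$,
$$
I_j=\int(\Omega\cdot\nabla w_j)(g-g_\varepsilon)-\int w_j\,\Omega\cdot\nabla g_\varepsilon .
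$$
These bounds and (10) give $|I_j|\lesssim A_j\sqrt{ED}$. Summing over $j$ proves (13) for $I$.

### The term $J$

Write $\kappa=-\xi-\eta$ and define
$$
\mathcal T(f_1,f_2,f_3)=\iint|\hat f_1(\xi)|\,|\hat f_2(\eta)|\,|\hat f_3(\kappa)|\,d\xi\,d\eta .
$$
We need the following form of the usual Sobolev product law.

**Lemma 4.** *If $a_i<1$, $b_i<\frac12$, $\sum a_i=1$ and $\sum b_i=\frac12$, then $\mathcal T(f_1,f_2,f_3)\lesssim\prod_{i=1}^3\|f_i\|_{a_i,b_i}$.*

*Proof.* We may assume that each $\hat f_i$ is nonnegative, bounded and compactly supported. Then $\mathcal T=c\int f_1f_2f_3$. If all indices are nonnegative, apply Hölder's inequality and (1).

In general, any two of the $a_i$ have positive sum, so at most one is negative. Suppose $a_3<0$. The inequality $|\kappa_h|^{-a_3}\lesssim|\xi_h|^{-a_3}+|\eta_h|^{-a_3}$ reduces the claim to the triples $(a_1+a_3,a_2,0)$ and $(a_1,a_2+a_3,0)$, whose entries lie in $[0,1)$. A negative $b_i$ is removed in the same way. ∎

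**Reduction to two forms.** Let $G=\nabla w$ and $\Phi=\Lambda^{-6\alpha}G$. By (3), $|\hat G|\le|\xi_h||\hat u|$. In particular $\Phi\in L^2$, because $1-6\alpha\geq1/2$. We claim that
$$
|J|\lesssim\mathcal T(\nabla_hu,\nabla_hu,\Phi)+\mathcal T(\nabla_hw,\nabla u,\Phi).\tag{14}
$$

Any divergence-free field $F$ satisfies $\hat F\cdot n=|\xi|\hat F_3/|\xi_h|$. Applying this to $u$ and to $u\cdot\nabla u+\nabla\pi$ gives
$$
J=\int\nabla(u\cdot\nabla w+\partial_3\pi)\cdot\Phi=\int(u\cdot\nabla G)\cdot\Phi+\sum_k\int(\partial_ku\cdot\nabla w+\partial_k\partial_3\pi)\,\Phi_k .
$$
Here $\partial_k\partial_3\pi$ is a bounded Fourier multiplier applied to $\sum_{i,l}\partial_iu_l\,\partial_lu_i$. Each product $\partial_ku_i\,\partial_iw$ or $\partial_iu_l\,\partial_lu_i$ either has both factors among the entries of $\nabla_hu$ and $G$, or has one factor in $\nabla_hw$ and the other in $\partial_3u_h$. So the sum over $k$ obeys (14).

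The transport term is a constant multiple of
$$
\iint(\hat u(\xi)\cdot\eta)\;\hat G(\eta)\cdot\hat G(\kappa)\;|\kappa_h|^{-6\alpha}\,d\xi\,d\eta .
$$
This converges absolutely, since $\hat u\in L^1$ and $\nabla G,\Phi\in L^2$. By incompressibility, $\hat u(\xi)\cdot\kappa=-\hat u(\xi)\cdot\eta$. Exchange $\eta$ and $\kappa$ in the region $|\kappa_h|>|\eta_h|$. The result is an integral over $|\kappa_h|<|\eta_h|$ in which the weight $|\kappa_h|^{-6\alpha}$ is replaced by
$$
0\le|\kappa_h|^{-6\alpha}-|\eta_h|^{-6\alpha}\le|\kappa_h|^{-6\alpha}\Big(1-\frac{|\kappa_h|}{|\eta_h|}\Big)\le|\kappa_h|^{-6\alpha}\frac{|\xi_h|}{|\eta_h|}.\tag{15}
$$
Since $|\hat G(\eta)|\le|\eta_h||\hat u(\eta)|$, the new integrand has modulus at most
$$
|\xi_h|\,\Big(|\hat u(\xi)|\,|\eta_h|+|\hat w(\xi)|\,|\eta|\Big)\,|\hat u(\eta)|\,|\hat\Phi(\kappa)| .
$$
This proves (14).

**The first form.** Let $\Phi^{(j)}=\Lambda^{-6\alpha}\nabla w_j$ and $2\alpha<\sigma\le1$. Apply Lemma 4 with indices $(\frac12-4\alpha,\frac{1-\sigma}2+\alpha)$ for the first two factors and $(8\alpha,\sigma-\frac12-2\alpha)$ for the third. By (7),
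$$
\mathcal T(\nabla_hu,\nabla_hu,\Phi^{(j)})\lesssim\|u\|_{1-2\alpha,\;1-\sigma/2-\alpha}^2\,\|w_j\|_{\dot H^{1/2+\sigma}}\lesssim\sqrt{ED}\;N^{1-\sigma}\|w_j\|_{\dot H^{1/2+\sigma}} .
$$
Take $\sigma=1$ for $j=0$ and $\sigma=1-\gamma$ for $j\ge1$. In both cases the right side is $\lesssim A_j\sqrt{ED}$. Summing over $j$ bounds the first form by $CA\sqrt{ED}$.

**The second form.** Apply Lemma 4 with indices $(-4\alpha,\frac14+\frac{5\alpha}2)$, $(1-2\alpha,-\alpha)$ and $(6\alpha,\frac14-\frac{3\alpha}2)$. By (7) and Cauchy–Schwarz,
$$
\mathcal T(\nabla_hw,\nabla u,\Phi)\lesssim D^{1/2}\|w\|_{\dot H^{5/4-3\alpha/2}}^2\le D^{1/2}\sum_{j\geq0}\|w_j\|_{\dot H^{3/2}}\|w_j\|_{\dot H^s}.
$$
By (5) and the choice of $N$, we have $\|w_j\|_{\dot H^s}\lesssim2^{-j}E^{1/2}$. Since $\gamma<1$, the second form is also $\lesssim A\sqrt{ED}$.

This proves (13) and completes the proof of the Theorem. ∎
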